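\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
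\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Index bundle gerbes and the twisted $K$-theory of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we extend the Bouwknegt--Mathai--Wu isomorphism between the
index and caloron bundle gerbes to all hermitian vector bundles on oriented
circle fibrations. We show that the index gerbe with its connection and curving
is characterized by its curvature, and deduce an integral Riemann--Roch formula
for it. On the moduli space of stable bundles of rank $n$ and fixed determinant
of coprime degree over a curve of genus $g\ge2$, these gerbes realize every
integral class of degree three. We prove that the $K$-theory of the moduli space
twisted by a primitive class is the ordinary $K$-theory of a torus of dimension
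$2(g-1)(n-1)$. For $k$ times a primitive class this holds after inverting $k$,
and in rank two we also determine the torsion for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$, and let $\cM$ be the
moduli space of stable bundles on $\Sigma$ of rank $n\ge2$ with a fixed
determinant of degree prime to $n$. It is a compact K\"ahler manifold with
$H^3(\cM,\ZZ)\cong\ZZ^{2g}$. Restricting the universal bundle to a loop in
$\Sigma$ gives a family of Dirac operators on the circle, and so a gerbe on
$\cM$.

The index gerbe of a family of self-adjoint Dirac operators goes back to
Segal~\cite{S} and Carey--Mickelsson--Murray~\cite{CMM}. Lott~\cite{L} gave it a
connection and curving, whose transgression was identified by Bunke~\cite{Bu}.
Bouwknegt--Mathai--Wu~\cite{BMW} presented it globally as the {\em index bundle
gerbe}. Their main result, Theorem~4.1, identifies it with a geometric
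{\em caloron bundle gerbe} when the fibration is $S^1\times X\to X$ and the
structure group is simple and simply-connected. That theorem does not compare
connections or curvings. Applied to $\cM$, it yields gerbes whose classes span
the third de Rham cohomology, and \cite[\S6]{BMW} poses the problem of computing
the corresponding twisted $K$-groups. Hekmati--Murray--Stevenson--Vozzo
\cite{HMSV} later related the index gerbe to lifting gerbes for abelian
extensions of gauge groups.

For a vector bundle $E$ on a general oriented circle fibration
$\pi\colon Z\to X$, the same gerbe has been studied as the determinant gerbe of
the fibrewise polarization. Write $\DD(E)$ for its Dixmier--Douady class.
Bressler--Kapranov--Tsygan--Vasserot~\cite{BKTV} formulated the Riemann--Roch
identity $\DD(E)=\pi_*\ch_2(E)$ with $2$ inverted and proved it with complex
coefficients. Over the integers, Osipov~\cite{O} proved that
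$12\DD(E)=6\,\pi_*(c_1(E)^2)$ when $E$ is a line bundle.

We improve both the comparison theorem of \cite{BMW} and its application.
We prove the isomorphism for arbitrary $Z$ and $E$. In the original setting we
show that Lott's connection and curving are equivalent to those of
Murray--Stevenson~\cite{MS}. In every rank we prove that
$$ \DD(E)=q(\det E)-\pi_*c_2(E),\qquad 2\,q(\det E)=\pi_*(c_1(E)^2)
   \qquad\text{in }H^3(X,\ZZ), $$
where $q$ is an explicit class defined by holonomy. These identities come from
identities between gerbes with connection and curving.

The gerbes so obtained on $\cM$ realize all of $H^3(\cM,\ZZ)$, and our main
result computes their twisted $K$-theory. If $\tau\in H^3(\cM,\ZZ)$ is primitive,
then
$$ K^0(\cM,\tau)\cong K^1(\cM,\tau)\cong\ZZ^{\,r},\qquad r=2^{\,2(g-1)(n-1)-1}. $$
For $k$ times a primitive class, the same is true after inverting $k$. When
$n=2$ we find the torsion as well; it has order $k^{(g-1)4^{g-2}}$ in each
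degree. We know of no earlier computation of these groups.

Several ideas in the proof have earlier sources. Studying $\cM$ through the
holonomy around one loop is due to Jeffrey--Weitsman~\cite{JW} and
Thaddeus~\cite{T} in rank two. The Morse theory of the square of a moment map is
that of Atiyah--Bott~\cite{AB} and Kirwan~\cite{K}. Twisted $K$-theory is
decomposed over the Weyl alcove in Freed--Hopkins--Teleman~\cite{FHT}. The new
ingredient is a vanishing theorem, proved by induction over Levi subgroups,
which shows that a single point of the alcove carries all the twisted $K$-theory
once $k$ is inverted.

The paper is arranged as follows. Section~\ref{sect:gerbes} describes the two
bundle gerbes. Section~\ref{sect:comparison} compares them
(Theorems~\ref{thm:iso} and~\ref{thm:RR}). In Section~\ref{sect:moduli}, we
identify the resulting classes on $\cM$. Section~\ref{sect:vanishing} contains
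the vanishing theorem, and Section~\ref{sect:K} the computation of twisted
$K$-theory (Theorems~\ref{thm:main} and~\ref{thm:two}). The last section records
what is left open.

\section{Index and caloron bundle gerbes of a circle fibration}
\label{sect:gerbes}

Both bundle gerbes are attached to the following data, which we call a
{\em family} over $X$.
\medskip

\noindent{\bf Basic setup}:\\
{\em $\pi\colon Z\to X$ is a smooth bundle of oriented circles, with a metric on
the fibres and a horizontal distribution, and $E\to Z$ is a hermitian vector
bundle of rank $n$ with a unitary connection $\nabla$.}
\medskip

We give the fibres the periodic spin structure. Any other vertical spin structure
differs from it by a flat real line bundle, which can be absorbed into $E$.
Translation by fractions of the length of a fibre makes $Z$ a principal bundle
for $\TT=\RR/\ZZ$. Up to a positive function on $X$, the Dirac operator on
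$\cH_x=L^2(Z_x,E)$ is $D_x=\frac1{2\pi i}\nabla_{\partial_t}$. The function only
relabels the spectral cuts, so we use $D_x$ to define them.

On $U_\lam=\{x:\lam\notin\operatorname{spec}D_x\}$, let $\cH^\pm_\lam$ be the
spectral subbundles above and below $\lam$, and let
$\cF_\lam=\bigwedge(\cH_\lam^+\oplus\overline{\cH_\lam^-})$. Each fibre
$\cF_{\lam,x}$ is an irreducible module over the algebra ${\rm CAR}(\cH_x)$ of
canonical anticommutation relations. For $\lam<\mu$ put
$\cL_{\lam\mu}=\det(\cH_\lam^+\cap\cH_\mu^-)$. The Hodge isomorphism
\begin{equation}\label{eq:hodge}
\cF_\mu\otimes\cL_{\lam\mu}\longrightarrow\cF_\lam
\end{equation}
is the module map that sends the vacuum, tensored with
$v_1\wedge\dots\wedge v_l$, to $v_1\wedge\dots\wedge v_l$. These maps glue the
$\PP(\cF_\lam)$ into a projective Hilbert bundle $\PP(\cF)\to X$ in the sense
of~\cite{AS}.

A projective Hilbert bundle defines a bundle gerbe, whose line over a pair of
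points $(\ell,\ell')$ in one fibre is $\Hom(\ell,\ell')$. For $\PP(\cF)$ this is
the {\em index bundle gerbe} of \cite{BMW}. The $\cL_{\lam\mu}$ are local data
for it, and $\DD(E)\in H^3(X,\ZZ)$ denotes its class.

Next, let $Q_x$ be the set of pairs consisting of a base point of $Z_x$ and a
smooth unitary frame of $E|_{Z_x}$. These form a principal
$LU(n)\rtimes\TT$-bundle $Q\to X$, the caloron transform of $E$ \cite{BV,MV}.
Let $\bH=L^2(\TT,\CC^n)$, let $\bH^+$ and $\bH^-$ be spanned by the non-negative
and the negative Fourier modes, and let
$\bF=\bigwedge(\bH^+\oplus\overline{\bH^-})$. The action of $LU(n)\rtimes\TT$ on
${\rm CAR}(\bH)$ is implemented by a continuous projective unitary representation
on $\bF$ \cite[Ch.~10]{PS}. The {\em caloron bundle gerbe} is the bundle gerbe of
$$ Q\times_{LU(n)\rtimes\TT}\PP(\bF)\longrightarrow X. $$
If $Z=S^1\times X$ and $E$ is associated to a principal $G$-bundle, then $Q$ is
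induced from the corresponding $LG$-bundle, and we recover the definition
in~\cite{BMW}.

\section{Comparison of the two bundle gerbes}\label{sect:comparison}

\subsection{Spectral cuts as reductions of the structure group}

We first construct the isomorphism. The argument joins Segal's use of
irreducibility \cite{S} to the logarithm of the holonomy, a device familiar from
the basic gerbe on a compact Lie group~\cite{Me}.

A point $x$ lies in $U_\lam$ exactly when $e^{-2\pi i\lam}$ is not an eigenvalue
of the holonomy around $Z_x$. For such $x$, choose a base point of $Z_x$ and an
orthonormal basis of $E$ there. Let $\psi(t)$, $t\in\RR$, be the parallel
transport of this basis. The holonomy matrix is $e^{-2\pi i\xi}$ for a unique
hermitian matrix $\xi$ with spectrum in $(\lam,\lam+1)$, and $\xi$ depends
smoothly on the choices. The frame $\psi(t)e^{2\pi it\xi}$ is periodic. The frames
of this form make up a reduction $Q_\lam$ of $Q|_{U_\lam}$ to $U(n)\times\TT$.

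In such a frame $D_x=\frac1{2\pi i}\partial_t+\xi$. Its eigenvalues on the $j$th
Fourier mode exceed $\lam$ if $j\ge0$ and are less than $\lam$ if $j<0$. So the
frame carries $\bH^\pm$ onto $\cH^\pm_{\lam,x}$. It follows that
$\cF_\lam\cong Q_\lam\times_{U(n)\times\TT}\bF$, and hence that
$$ \bigl(Q\times_{LU(n)\rtimes\TT}\PP(\bF)\bigr)\big|_{U_\lam}\cong\PP(\cF_\lam). $$
On each fibre this map is induced by an isomorphism of irreducible
${\rm CAR}(\cH_x)$-modules. The same is true of \eqref{eq:hodge}. By Schur's
lemma, the maps for $\lam$ and $\mu$ agree on $U_\lam\cap U_\mu$. This proves the
following.

\begin{thm}\label{thm:iso}
For every family as in the {\bf Basic setup}, the index bundle gerbe is
canonically isomorphic to the caloron bundle gerbe, through an isomorphism of the
underlying projective Hilbert bundles.
\end{thm}

\subsection{Natural flat classes}

Two gerbes with connection and curving that have the same curvature differ by an
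element of $H^2(X,\RR/\ZZ)$. We show that there is very little room for such a
difference.

Let $\delta$ assign to every family of rank $n$ a class in $H^2(X,\RR/\ZZ)$.
Assume that $\delta$ is {\em natural}, meaning compatible with isomorphisms and
pull-backs. Assume also that it is {\em normalized}, meaning that it vanishes
whenever $E$ is the trivial bundle $\CC^n$ with the trivial connection.

Any two choices of geometric data on $(Z,E)$ are joined by a family over
$X\times\RR$, so $\delta$ depends only on the bundles $Z$ and $E$. Moreover
$H^2(X,\RR/\ZZ)=\Hom(H_2(X,\ZZ),\RR/\ZZ)$, and $H_2(X,\ZZ)$ is generated by maps
from closed connected oriented surfaces. To prove that $\delta=0$, we may
therefore take $X$ to be such a surface. The number $\langle\delta,[X]\rangle$ is
then an additive bordism invariant of $(X,Z,E)$.

Suppose that $X$ has positive genus. The kernel of
$\pi_*c_1(E)\colon H_1(X,\ZZ)\to\ZZ$ contains a primitive class, represented by a
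non-separating simple closed curve $c$. The circle bundle is trivial over $c$.
The bundle $E$ has degree zero on the torus $\pi^{-1}(c)$, so it is trivial
there. Hence $(Z,E)$ extends over a $2$-handle attached along $c$. This surgery
lowers the genus, so we may assume that $X=S^2$.

Let $e$ be the Euler number of $Z$. Take the connected sum with the family over
$S^2$ that has Euler number $1-e$ and trivial vector bundle. By normalization,
this leaves $\langle\delta,[X]\rangle$ unchanged. The total space is now $S^3$, on
which every complex vector bundle is trivial, so $\langle\delta,[X]\rangle=0$.
We have shown the following.

\begin{proposition}\label{prop:rigid}
A natural, normalized class in $H^2(X,\RR/\ZZ)$ is zero.
\end{proposition}

\subsection{Connections, curvings and the Riemann--Roch formula}

Gerbes with connection and curving are classified by the differential cohomology
group $\hat H^3(X)$, in which the classes of zero curvature form the subgroup
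$H^2(X,\RR/\ZZ)$. We use the Cheeger--Simons classes $\hat c_j$, their products,
and fibre integration $\pi_*$. All are natural and refine the corresponding
constructions for forms and for integral cohomology (see~\cite{BB}).

Lott \cite[Theorem~1]{L} constructs a natural class $\hat\cG(E)\in\hat H^3(X)$
that refines $\DD(E)$ and whose curvature is the $3$-form part of the local index
density. For circle fibres this form is $\pi_*\ch_2(\nabla)$; we fix the sign
convention for $\DD$ so that no sign appears here. Put
$$ \hat I(E)=\hat\cG(E)-\hat\cG(\CC^n), $$
with $\CC^n$ the trivial bundle on the same fibration. For $\CC^n$ we have
$U_{1/2}=X$, so $\DD(\CC^n)=0$. Thus $\hat I(E)$ is natural and normalized, it
refines $\DD(E)$, and it has curvature $\pi_*\ch_2(\nabla)$. By
Proposition~\ref{prop:rigid}, it is the only natural normalized class with this
curvature. Since $\ch_2=\frac12c_1^2-c_2$ as forms, the natural normalized
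classes
$$ \hat I(E)-\hat I(\det E)+\pi_*\hat c_2(E)\qquad\text{and}\qquad
   2\hat I(\det E)-\pi_*(\hat c_1(E)^2) $$
have zero curvature. They vanish by the same proposition.

For a line bundle $\Lambda\to Z$, the class $\DD(\Lambda)$ can be read off from
the holonomy. We have $X=U_0\cup U_{1/2}$ and $U_0\cap U_{1/2}=O\sqcup O'$, where
$O$ is the set on which the holonomy is $e^{-2\pi i\xi}$ with $0<\xi<\frac12$. On
$O'$ the bundle $\cL_{0,1/2}$ is trivial. On $O$ it is the line bundle
$\Lambda_O$ spanned by the frames $\psi(t)e^{2\pi it\xi}$, and
$\pi^*\Lambda_O\cong\Lambda$ over $O$. So $\DD(\Lambda)$ is the Mayer--Vietoris
coboundary
$$ q(\Lambda)=\partial\bigl(c_1(\Lambda_O),0\bigr)\in H^3(X,\ZZ), $$
with the sign of $\partial$ matching that of $\DD$.

Finally, suppose that $Z=S^1\times X$ with the product geometry and that $E$ is
an $SU(n)$-bundle with connection. This includes the setting of \cite{BMW}.
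Murray--Stevenson \cite[Theorems~5.1 and~6.1]{MS} give the lifting gerbe of the
caloron transform a natural connection and curving. For the central extension
that acts on $\bF$, the curvature is $\pi_*\ch_2(\nabla)$. The difference from
$\hat\cG(E)$ is therefore a natural class in $H^2(X,\RR/\ZZ)$. As before, it is
independent of the connection and is detected on surfaces. If $X$ is a surface,
the $SU(n)$-bundle on $S^1\times X$ is trivial. For the product connection both
classes are pulled back from a point, so the difference is zero.

These conclusions are collected in the next theorem.

\begin{thm}\label{thm:RR}
In the {\bf Basic setup}, $\hat I(E)$ is the unique natural normalized class in
$\hat H^3(X)$ with curvature $\pi_*\ch_2(\nabla)$. It satisfies
$$ \hat I(E)=\hat I(\det E)-\pi_*\hat c_2(E),\qquad
   2\hat I(\det E)=\pi_*(\hat c_1(E)^2). $$
In particular, in $H^3(X,\ZZ)$,
$$ \DD(E)=q(\det E)-\pi_*c_2(E),\qquad 2\,q(\det E)=\pi_*(c_1(E)^2). $$
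For an $SU(n)$-bundle on the product $S^1\times X$, the index gerbe with Lott's
connection and curving is equivalent to the lifting gerbe of the caloron
transform with the Murray--Stevenson connection and curving.
\end{thm}

The class $q$ cannot be recovered by dividing by $2$. Take
$X=S^1\times\RR\PP^3$ and $Z=S^1\times X$. Let $a\in H^1(X,\ZZ)$ be a generator,
let $b\in H^2(X,\ZZ)$ have order two, and let $c_1(\Lambda)=[dt]\,a+b$. Then
$q(\Lambda)=ab\ne0$, although $\pi_*(c_1(\Lambda)^2)=0$.

\section{Bundle gerbes on the moduli space}\label{sect:moduli}

From now on $G=SU(n)$, $G_\ad=PU(n)$, $T\subset G$ is the diagonal torus, $T_\ad$
is its image in $G_\ad$, and $m=g-1$. We recall some facts about $\cM$ from
\cite[\S9]{AB} and~\cite{NR}. It is simply-connected and its integral cohomology
is torsion-free. There is a universal vector bundle $\cE\to\Sigma\times\cM$, and
the slant product with $c_2(\cE)$ is an isomorphism
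$H_1(\Sigma,\ZZ)\to H^3(\cM,\ZZ)$. By the Narasimhan--Seshadri theorem, $\cM$ is
the moduli space of flat $G$-connections on the punctured surface whose holonomy
around the puncture is a fixed generator $z$ of the centre. Under this
identification $\PP(\cE)$ is the universal flat projective bundle.

For a loop $\gam$ in $\Sigma$, let $E_\gam=(\gam\times{\rm id})^*\cE$. Its
determinant is pulled back from $\cM$, so $q(\det E_\gam)=0$. By
Theorem~\ref{thm:RR}, its index bundle gerbe has class
$$ \tau_\gam=\DD(E_\gam)=-\pi_*c_2(E_\gam). $$
Hence every class in $H^3(\cM,\ZZ)$ has this form. A non-zero class is
$k\tau_\gam$, where $k\ge1$ is its divisibility and $\gam$ is a non-separating
simple closed curve.

Complete such a curve to a standard system of generators of the fundamental
group. Let $B$ be the holonomy along $\gam$, let $A$ be the holonomy along the
dual curve, and let $x\in G^{2m}$ collect the others. With
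$\Phi(x)=\prod_{j=1}^m[x_{2j-1},x_{2j}]$, we have
\begin{equation}\label{eq:R}
\cM=R/G_\ad,\qquad R=\{(x,A,B):\Phi(x)\,BAB^{-1}=zA\},
\end{equation}
and $G_\ad$ acts freely by conjugation. Let $V\to\cM$ be the restriction of $\cE$
to the base point of $\Sigma$. Then $\End V=R\times_{G_\ad}\End\CC^n$, so $A$ and
$B$ are automorphisms of $V$.

We now express $\tau_\gam$ through $B$. The Borel fibration for the conjugation
action of $G_\ad$ on $G$ has a $2$-connected fibre and a section. So there is a
class $\eta\in H^3_{G_\ad}(G,\ZZ)$ that restricts to a generator of
$H^3(G,\ZZ)$, and it spans $H^3_{G_\ad}(G,\QQ)$. Clutching $\End\CC^n$ by the
tautological element gives an equivariant bundle on $S^1\times G$.
Non-equivariantly, its class $\pi_*c_2$ is $2n$ times a generator. Thus it is
rationally $\pm2n\eta$. This bundle pulls back under $B\colon R\to G$ to
$\End E_\gam$, and $\pi_*c_2(\End E_\gam)=2n\,\pi_*c_2(E_\gam)$. Since
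$H^3(\cM,\ZZ)$ is torsion-free, we obtain the following after adjusting the sign
of $\eta$.

\begin{proposition}\label{prop:twist}
The map $\gam\mapsto\tau_\gam$ induces an isomorphism
$H_1(\Sigma,\ZZ)\to H^3(\cM,\ZZ)$. A class of divisibility $k$ equals
$kB^*\eta\in H^3_{G_\ad}(R,\ZZ)=H^3(\cM,\ZZ)$ in a suitable presentation
\eqref{eq:R}.
\end{proposition}

The gerbes on $\cM$ in \cite{BMW} come from representations $\rho$ of $G_\ad$.
Their classes are $\iota_\rho\tau_\gam$, where $\iota_\rho$ is the Dynkin index,
so they are among those treated below.

\section{A vanishing theorem}\label{sect:vanishing}

Fix $k\ge1$. For a compact space $X$ with a given twist $\tau$, write
$$ h(X)=\bigl(K^0(X,\tau)\oplus K^1(X,\tau)\bigr)\otimes\ZZ[1/k]. $$
Subspaces of $X$ and spaces over $X$ carry the induced twist. We call $X$
{\em acyclic} if $h(X)=0$. The empty set is acyclic. So is $S^3$ twisted by $k$
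times a generator, since its twisted $K$-groups are $0$ and $\ZZ/k$ \cite{R}.

\subsection{Acyclic spaces}

We use the standard properties of twisted $K$-theory \cite{R,AS,CW}. It is a
module over $K^*(X)$. It has Mayer--Vietoris sequences for closed covers and Thom
isomorphisms for spin$^c$ bundles. It takes a decreasing intersection of compact
sets to a direct limit; we refer to this as continuity.

Let $p\colon X\to\RR$ have acyclic fibres. Cutting at any level $c$ gives
$h(X)\cong h(\{p\le c\})\oplus h(\{p\ge c\})$. By repeated bisection, a non-zero
class would stay non-zero over a sequence of nested intervals shrinking to a
point. By continuity it would be non-zero on a fibre. So $X$ is acyclic.
Induction on $N$ gives the same conclusion for maps $p\colon X\to\RR^N$.

Suppose instead that only the fibres over non-zero points are known to be
acyclic. Then $\{|p|\ge\eps\}$ and $\{|p|=\eps\}$ are acyclic for every $\eps>0$.
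So $h(X)\cong h(\{|p|\le\eps\})$, and continuity gives $h(X)\cong h(p^{-1}(0))$.

Next, suppose that the circle bundle of a line bundle $\Lambda\to X$ is acyclic.
By the Gysin sequence, $1-[\Lambda]$ acts invertibly on $h(X)$. It is also
nilpotent, so $h(X)=0$. Iterating this handles torus bundles, and we have the
following.

\begin{lemma}\label{lem:acyclic}
Let $X$ be compact.
\begin{enumerate}
\item[(a)] If $p\colon X\to\RR^N$ is continuous and all fibres other than
$p^{-1}(0)$ are acyclic, then $h(X)\to h(p^{-1}(0))$ is an isomorphism.
\item[(b)] If the total space of a principal torus bundle over $X$ is acyclic,
then so is $X$.
\end{enumerate}
\end{lemma}

\subsection{Distance functions on Hamiltonian spaces}

We need a form of Kirwan's theory \cite{K} in which the function is
non-degenerate, and we include the short argument. Let a torus $T'$ act on a
symplectic manifold $Y$, with a moment map $\mu\colon Y\to U$ that is proper as a
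map to an open set $U\subset\ft'$. Here $\ft'$ is identified with its dual by an
inner product. For $\xi\in U$ put $f_\xi=\frac12|\mu-\xi|^2$. For
$\beta\in\ft'$ let $Y^\beta$ be the zero set of the vector field generated by
$\beta$.

There are countably many triples $(S,F,\alpha)$ in which $S$ is a subtorus, $F$ is
a component of $Y^S$, and $\alpha$ is a weight of $S$ on the normal bundle of $F$.
The orthogonal projection ${\rm pr}_\fs\,\mu$ to the Lie algebra of $S$ is
constant on $F$. Call $\xi$ {\em generic} if
$\alpha({\rm pr}_\fs(\mu(F)-\xi))\ne0$ for every triple. This excludes countably
many affine hyperplanes.

A point $y$ is critical for $f_\xi$ exactly when $y\in Y^\beta$, where
$\beta=\mu(y)-\xi$. Let $y$ be critical and $\xi$ generic. Let $S$ be the identity
component of the stabilizer of $y$, and $F$ the component of $Y^S$ through $y$.
Then $\beta\in\fs$, so $\alpha(\beta)\ne0$ for all normal weights $\alpha$. Hence
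$Y^\beta=F$ near $y$. The Hessian of $f_\xi$ at $y$ is
$$ |d\mu|^2+\operatorname{Hess}\langle\beta,\mu\rangle. $$
The first term vanishes on the normal space of $F$, by $S$-invariance. The second
has kernel $T_yF$ and is non-degenerate on the normal space. So the kernel of the
sum is $T_yF\cap\ker d\mu$.

The image of $d\mu_y$ is $\fs^\perp$, so $\mu\colon F\to\mu(y)+\fs^\perp$ is a
submersion at $y$. The kernel just found is therefore the tangent space of
$F\cap\mu^{-1}(\mu(y))$, which near $y$ is a manifold of critical points. Thus
$f_\xi$ is Morse--Bott, and $\mu$ is locally constant on its critical set.
Finally, $\beta$ acts on the negative bundle, defined by an invariant metric, as
an invertible skew endomorphism. Its polar part is an invariant complex
structure. This gives the following.

\begin{lemma}\label{lem:morse}
For generic $\xi$, the function $f_\xi$ is Morse--Bott. Its critical set is the
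disjoint union of the compact manifolds $Y^\beta\cap\mu^{-1}(\xi+\beta)$, each of
which is open and closed in it. The negative bundles are $T'$-equivariant complex
vector bundles.
\end{lemma}

\subsection{Induction over Levi subgroups}\label{sect:induction}

Let $L\subset G$ be the centralizer of a subtorus of $T$. After a permutation of
coordinates, $L=S(U(n_1)\times\dots\times U(n_l))$. Put $L'=\prod SU(n_i)$ and
$T'=T\cap L'$. An element of $T$ is {\em regular} if its entries within each block
are distinct, and {\em singular} otherwise. For $s,t\in T$ define
$$ W_L(s,t)=\{(x,B)\in L^{2m}\times L:\Phi(x)\,BtB^{-1}=s\}. $$
We twist $L^{2m}\times L$ by the pull-back under $B$ of $k$ times the generator of
$H^3(G,\ZZ)$.

We will show, by induction on $\dim L$, that $W_L(s,t)$ is acyclic unless $s$ and
$t$ are conjugate in $L$. The space is empty unless $s\in tT'$. This settles the
case $L=T$. Now let $L\ne T$ and $s\in tT'$.
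\medskip

\noindent{\em Singular elements.}
If $s$ is singular, it commutes with a root subgroup $SU(2)\subset L$. This
subgroup acts freely on $L^{2m}\times L$ by $(x,B)\mapsto(uxu^{-1},uB)$, and it
preserves $W_L(s,t)$. If $t$ is singular, we use $(x,B)\mapsto(x,Bu^{-1})$
instead. A root subgroup represents a generator of $H_3(G,\ZZ)$, so in both cases
each orbit is an acyclic $3$-sphere. Embed the orbit manifold in Euclidean space
and apply Lemma~\ref{lem:acyclic}(a). It follows that $W_L(s,t)$ is acyclic.

From now on $t$ is fixed and regular. Let $\cC\cong L/T$ be its conjugacy class in
$L$. The map
$$ \Psi\colon L^{2m}\times\cC\longrightarrow tL',\qquad\Psi(x,c)=\Phi(x)c, $$
is a group-valued moment map for the conjugation action of $L$ \cite{AMM}. We use
two consequences \cite[Propositions~4.1 and~7.1]{AMM}. First, $\Psi$ is a
submersion at each point whose stabilizer in $L'$ is finite. Second, let
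$s\in tT'$ be regular and let $U$ be a small ball about $0$ in $\ft'$. Then
$Y=\Psi^{-1}(s\exp U)$ is a symplectic manifold, and $\mu=\log(s^{-1}\Psi)$ is a
moment map for $T'$. It is proper as a map to $U$.

The map $(x,B)\mapsto(x,BtB^{-1})$ is a principal $T$-bundle
$L^{2m}\times L\to L^{2m}\times\cC$. We denote inverse images under it by a hat.
Thus $\hat\mu\colon\hat Y\to U$ has fibres $W_L(s\exp\xi,t)$.

Let $\Omega\subset tT'$ be the set of regular elements not conjugate to $t$ in $L$.
Let $\Omega_0$ be the interior of the set of $s\in\Omega$ for which $W_L(s,t)$ is
acyclic. We must show that $\Omega_0=\Omega$.
\medskip

\noindent{\em The set $\Omega_0$ meets every component of $\Omega$.}
Since $L'$ is simply-connected, the regular part of $tT'$ is a disjoint union of
open alcoves, each containing exactly one conjugate of $t$. A component of $\Omega$
is an alcove with one point removed or, if $\dim T'=1$, one of the two intervals
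into which that point divides it. In either case its closure contains a facet of
the alcove.

Let $s\in tT'$ be a critical value of $\Psi$. Then some $(x,c)\in\Psi^{-1}(s)$
commutes with a non-zero element of the Lie algebra of $L'$. An eigenspace of that
element gives a proper non-zero subspace of one block, preserved by $x$, $c$ and
$s$. Taking determinants on it gives
\begin{equation}\label{eq:wall}
\prod_{a\in I}s_a=\prod_{b\in J}t_b
\end{equation}
for non-empty proper subsets $I,J$ of that block with $|I|=|J|$.

No hypersurface \eqref{eq:wall} contains an open piece of a facet $s_a=s_b$.
Otherwise the forms $\sum_{j\in I}\xi_j$ and $\xi_a-\xi_b$ would be proportional on
$\ft'$. They would then belong to the same block. That block would have size two,
because the coefficients of the first form take two values on it, while those of
the second take three values on any larger block. But in a block of size two, the
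equations $s_a=s_b$, $s_as_b=t_at_b$ and \eqref{eq:wall} force $t_a=t_b$. This
contradicts the regularity of $t$.

So every facet contains a regular value $s_1$ of $\Psi$. As $s_1$ is singular,
$W_L(s_1,t)$ is acyclic. By Ehresmann's theorem, the nearby spaces $W_L(s,t)$ are
isotopic to it in $L^{2m}\times L$, and they are acyclic too.
\medskip

\noindent{\em The set $\Omega_0$ is closed in $\Omega$.}
Let $s\in\Omega$ lie in the closure of $\Omega_0$. Take $Y$ as above, with $U$ of
radius $6\eps$ so small that $s\exp U\subset\Omega$.

For $0\ne\beta\in\ft'$, the centralizer $L_\beta$ of $\beta$ in $L$ is a smaller
Levi subgroup. A point $(x,c)$ is fixed by $\beta$ exactly when all its entries lie
in $L_\beta$. The set $\cC\cap L_\beta$ is a finite disjoint union of
$L_\beta$-conjugacy classes of elements $wtw^{-1}$ with $w\in N_L(T)$. The inverse
image of such a class under $B\mapsto BtB^{-1}$ is $L_\beta w$. Hence, for
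$\zeta\in U$,
\begin{equation}\label{eq:fixed}
\widehat{Y^\beta}\cap\hat\mu^{-1}(\zeta)=
\coprod_w\bigl\{(x,B'w):(x,B')\in W_{L_\beta}(s\exp\zeta,\,wtw^{-1})\bigr\}.
\end{equation}
Right translation by $w$ is homotopic to the identity of $G$, so it preserves the
twist. Since $s\exp\zeta$ is not conjugate to $t$ in $L$, the induction hypothesis
shows that \eqref{eq:fixed} is acyclic.

For a compact set $\Delta\subset U$ write $h[\Delta]=h(\hat\mu^{-1}(\Delta))$. Let
$\Delta(\xi,r)$ be the closed ball with centre $\xi$ and radius $r$. For generic
$\xi$, pull $f_\xi$ back to $\hat Y$. By Lemma~\ref{lem:morse} and the Thom
isomorphism, passing a positive critical level does not change $h$ of the sublevel
set. Therefore
\begin{equation}\label{eq:ball}
h[\Delta(\xi,r)]\xrightarrow{\ \cong\ }h[\{\xi\}]
\qquad\text{for generic $\xi$ and $\Delta(\xi,r)\subset U$.}
\end{equation}
If $r^2/2$ is a critical value, this follows by continuity from slightly larger
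radii.

By the choice of $s$, there is a generic $\xi$ with $|\xi|<\eps$ and
$h[\{\xi\}]=0$. Let $\xi'$ be any generic point with $|\xi'|<\eps$. Then
$$ \{\xi'\}\subset\Delta(\xi,2\eps)\subset\Delta(\xi',4\eps)\subset U. $$
So the isomorphism $h[\Delta(\xi',4\eps)]\to h[\{\xi'\}]$ factors through
$h[\Delta(\xi,2\eps)]=0$, and $h[\{\xi'\}]=0$. Every point $\zeta$ with
$|\zeta|<\eps$ is the intersection of a decreasing sequence of closed balls centred
at such points $\xi'$. By \eqref{eq:ball} and continuity, $h[\{\zeta\}]=0$. Hence
$s\in\Omega_0$.
\medskip

Thus $\Omega_0$ is open and closed in $\Omega$ and meets every component, so
$\Omega_0=\Omega$. The induction is complete.

\begin{thm}\label{thm:vanishing}
If $s,t\in T$ are not conjugate in $L$, then $W_L(s,t)$ is acyclic.
\end{thm}

\section{Twisted $K$-theory of the moduli space}\label{sect:K}

Let $\tau\in H^3(\cM,\ZZ)$ have divisibility $k\ge1$, and write $\tau=kB^*\eta$ as
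in Proposition~\ref{prop:twist}.

\subsection{Localization to a torus}\label{sect:torus}

Let $p$ be the map from $\cM$ to the closed alcove of $G$ that records the
conjugacy class of $A$. By \eqref{eq:R}, its fibre over the class of $t\in T$ is
$$ \cM_t=W_G(zt,t)/Z_G(t), $$
where $Z_G(t)$ acts by conjugation, freely modulo the centre of $G$.

The elements $zt$ and $t$ are conjugate exactly when the eigenvalues of $t$ form a
coset of the $n$th roots of unity. The condition $\det t=1$ determines this coset.
So there is a single such conjugacy class, and it is regular. Fix a representative
$t_0\in T$, and an element $w\in N_G(T)$ with $wt_0w^{-1}=zt_0$. The permutation
underlying $w$ is an $n$-cycle.

Suppose that $t$ is not conjugate to $t_0$. By Theorem~\ref{thm:vanishing} and
Lemma~\ref{lem:acyclic}(b), $W_G(zt,t)/T_\ad$ is acyclic. This space is the bundle
over $\cM_t$ of full flags in the eigenspaces of $A\in\End V$. It is an iterated
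projectivization of vector bundles. By the projective bundle theorem, which extends
to twists from the base by Mayer--Vietoris, its $h$ is a direct sum of copies of
$h(\cM_t)$. Hence $\cM_t$ is acyclic, and Lemma~\ref{lem:acyclic}(a) gives
\begin{equation}\label{eq:step1}
h(\cM)\cong h(\cM_{t_0}).
\end{equation}

To compute the right side, take the cross-section $Y$ of
Section~\ref{sect:induction} with $L=G$, $t=t_0$ and $s=zt_0$. The torus $T_\ad$
acts on $\hat Y$ by conjugating $x$ and $B$, and this covers its action on $Y$. The
action is free on $\hat\mu^{-1}(0)=W_G(zt_0,t_0)$. We shrink $U$ so that it is free
on all of $\hat Y$, and so that $zt_0\exp\zeta$ is conjugate to $t_0$ only for
$\zeta=0$. The manifold $\bar Y=\hat Y/T_\ad$ carries the twist $kB^*\eta$ and a
proper map $\bar\mu\colon\bar Y\to U$. The fibre $\bar\mu^{-1}(0)$ is $\cM_{t_0}$
with the twist $\tau$. All other fibres are acyclic, by
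Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:acyclic}(b).

Choose a generic $\xi\in U$ whose centralizer in $G$ is $T$, close enough to $0$
that some closed ball $\Delta\subset U$ centred at $\xi$ contains $0$ in its
interior. By Lemma~\ref{lem:acyclic}(a),
\begin{equation}\label{eq:step2}
h(\cM_{t_0})\cong h(\bar\mu^{-1}(\Delta)).
\end{equation}
By Lemma~\ref{lem:morse}, $f_\xi$ induces a Morse--Bott function on $\bar Y$ with
complex negative bundles. Its critical manifolds are the quotients by $T_\ad$ of the
spaces $\widehat{Y^\beta}\cap\hat\mu^{-1}(\xi+\beta)$. If $\xi+\beta\ne0$, they are
acyclic by the decomposition \eqref{eq:fixed}, Theorem~\ref{thm:vanishing} and
Lemma~\ref{lem:acyclic}(b). This includes the minimum, where $\beta=0$.

There remains $\beta=-\xi$, whose centralizer is $T$. Here the conditions are
$x\in T^{2m}$ and $Bt_0B^{-1}=zt_0$. The critical manifold is therefore
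$$ \cT=(T^{2m}\times wT)/T_\ad. $$
Since $w$ is an $n$-cycle, the homomorphism $a\mapsto w^{-1}awa^{-1}$ of $T$ has the
centre of $G$ as its kernel, and so induces an isomorphism $T_\ad\to T$. Thus
$T_\ad$ acts simply transitively on $wT$, and $\cT\cong T^{2m}\times\{w\}$. On this
slice $B$ is constant, so the twist is trivial on $\cT$.

In the filtration of $\bar\mu^{-1}(\Delta)$ by sublevel sets, exactly one relative
group is therefore non-zero. By the Thom isomorphism it is
$K^*(T^{2m})\otimes\ZZ[1/k]$. Combining this with \eqref{eq:step1} and
\eqref{eq:step2}, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $\cM$ be the moduli space of stable bundles of rank $n\ge2$ and fixed
determinant of degree prime to $n$ on a compact Riemann surface of genus $g\ge2$.
Let $T$ be a maximal torus of $SU(n)$. If $\tau\in H^3(\cM,\ZZ)$ has divisibility
$k\ge1$, then for $j=0,1$,
$$ K^j(\cM,\tau)\otimes\ZZ[1/k]\;\cong\;K^j(T^{2g-2})\otimes\ZZ[1/k]
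   \;\cong\;\ZZ[1/k]^{\,r},\qquad r=2^{\,2(g-1)(n-1)-1}. $$
In particular, if $\tau$ is primitive, then $K^0(\cM,\tau)$ and $K^1(\cM,\tau)$ are
free abelian groups of rank~$r$.
\end{thm}

\subsection{The torsion in rank two}

Let $n=2$. We now work over $\ZZ$, and $K^*$ denotes $K^0\oplus K^1$. Let $\cM'$ and
$V'$ be the analogues of $\cM$ and $V$ in genus $g-1$; if $g=2$, then $\cM'$ is a
point. Let $b$ be the rank of the free abelian group $K^*(\cM')$.

Thaddeus \cite{T} proved that $f=\frac12\tr A$ is a perfect Morse--Bott function on
$\cM$ with three critical manifolds. The extrema $S_\pm=\{A=\pm1\}$ are copies of
the bundle $SU(V')\to\cM'$, with fibre coordinate $B$. The third is the torus
$\cT\subset f^{-1}(0)$. It is the fixed set of a circle action on $f^{-1}(-1,1)$
preserving $f$, so its negative bundle is complex. Perfection gives the recursion
$b_g=4b_{g-1}+4^{g-1}$ for the total Betti numbers, with $b_1=1$. Hence
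$b=b_{g-1}=(g-1)4^{g-2}$.

Let $N=\{B=1\}$. It is another copy of $SU(V')$, with fibre coordinate $A$, and it
meets each of $S_\pm$ transversally in a copy of $\cM'$. The normal bundles of $N$
and $S_\pm$ are $\mathfrak{su}(V)$, which is spin$^c$. On these submanifolds $V$ is
the pull-back of $V'$ up to a line bundle. The sphere bundle $N\to\cM'$ has a
section, so
\begin{equation}\label{eq:N}
K^j(N)\cong K^j(\cM')\oplus K^{j-3}(\cM')
\end{equation}
as $K^0(\cM')$-modules.

We also need that $K^*(\cM)\to K^*(N)$ is surjective. Apply Thaddeus's theorem to
$-\tr B$, whose minimum is $N$. The connecting maps in $K$-theory vanish rationally,
by perfection. Their targets are torsion-free, so they vanish, and surjectivity
follows.
\medskip

\noindent{\em The Gysin map of $N$.}
Clutching $V$ by $B$ gives a bundle on $S^1\times\cM$ whose determinant is pulled
back from $\cM$ and whose endomorphism bundle is $\End E_\gam$. As in
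Section~\ref{sect:moduli}, its index gerbe has class $\tau_\gam$. Using the cuts $0$
and $\frac12$, we see that $\tau$ is trivialized on $\{B\ne1\}$ and on $\{B\ne-1\}$,
and that the transition line bundle is the $k$th power of an eigenline of $B$.

Let $i_!\colon K^{j-3}(N)\to K^j(\cM,\tau)$ be the Gysin map. Its kernel is the image
of the connecting map $\partial$ from the untwisted $K$-theory of the complement of
a tubular neighbourhood of $N$. The boundary of this neighbourhood is
$\PP(V)|_N$, and $\partial(1)$ is the index of the Dirac operators on its fibres
coupled to $\mathcal O(\pm k)$. Up to a line bundle on $N$, this is the Dolbeault
index of $\mathcal O(\pm k-1)$. So, up to a unit, $\partial(1)$ equals
$$ \chi=[\Sym^{k-1}V']. $$
Since $i_!$ is $K^*(\cM)$-linear and $K^*(\cM)\to K^*(N)$ is surjective, $i_!$
factors through
$$ J=K^*(N)/\chi K^*(N). $$
The class $\chi-k$ is nilpotent, so multiplication by $\chi$ on $K^*(\cM')$ has
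determinant $k^b$. By \eqref{eq:N}, $J$ has order $k^{2b}$. We will show that $i_!$
maps $J$ isomorphically onto the torsion subgroup $\Theta$ of $K^*(\cM,\tau)$.

The same calculation applies to $\cM'=N\cap S_\pm\subset S_\pm$. There the complement
retracts to a copy of $\cM'$, and the connecting map is multiplication by $\chi$ up
to a unit. This map is injective. So the Gysin map identifies
$K^*(\cM')/\chi K^*(\cM')$ with $K^*(S_\pm,\tau)$, which therefore has order $k^b$.
The restriction $K^*(N)\to K^*(N\cap S_\pm)$ is split surjective. By transversality,
the composites
\begin{equation}\label{eq:onto}
J\xrightarrow{\ i_!\ }\Theta\longrightarrow K^*(S_\pm,\tau)
\end{equation}
are surjective. All of this holds for $-\tau$ as well.
\medskip

\noindent{\em The map $J\to\Theta$ is surjective.}
Let $u\in\Theta$. By \eqref{eq:onto}, we may subtract an element of $i_!J$ and assume
that $u$ vanishes on $S_-$. Put $M_-=\{f\le\frac12\}$. Restriction to $S_-$ is
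surjective, so the sequence
$$ 0\longrightarrow K^*(M_-,S_-;\tau)\longrightarrow K^*(M_-,\tau)
   \longrightarrow K^*(S_-,\tau)\longrightarrow0 $$
is exact. Its first term is $K^*(\cT)$, which is torsion-free. Hence $u$ vanishes on
$M_-$, and so it lies in the image of the Gysin map of $S_+$. Every class in
$K^*(S_+,\tau)$ is pushed forward from $N\cap S_+\subset N$. Therefore $u\in i_!J$.
\medskip

\noindent{\em The order of $\Theta$ is at least $k^{2b}$.}
Let $X$ be a closed spin$^c$ manifold. Poincar\'e duality in twisted $K$-theory
\cite{Tu} and the universal coefficient theorem identify the torsion of
$K^*(X,\tau)$ with the Pontryagin dual of the torsion of $K^*(X,-\tau)$. Under this
identification Gysin maps are dual to restrictions. So \eqref{eq:onto} for $-\tau$
shows that the Gysin map $K^*(S_+,\tau)\to\Theta$ is injective. Its image restricts
to zero on $S_-$, since $S_+$ and $S_-$ are disjoint. As $\Theta$ surjects onto
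$K^*(S_-,\tau)$, we get $|\Theta|\ge k^b\cdot k^b=|J|$.
\medskip

Hence $i_!\colon J\to\Theta$ is an isomorphism of odd degree. Together with
\eqref{eq:N} and Theorem~\ref{thm:main}, this gives the complete answer in rank two.

\begin{thm}\label{thm:two}
Let $n=2$ and let $\tau\in H^3(\cM,\ZZ)$ have divisibility $k\ge1$. Then for $j=0,1$,
$$ K^j(\cM,\tau)\;\cong\;\ZZ^{\,2^{2g-3}}\oplus
   \frac{K^*(\cM')}{[\Sym^{k-1}V']\cdot K^*(\cM')}, $$
where $\cM'$ is the moduli space in genus $g-1$. The second summand is a finite group
of order $k^{(g-1)4^{g-2}}$.
\end{thm}

For $g=2$, both groups are $\ZZ^2\oplus\ZZ/k$. In particular, every prime dividing
$k$ has to be inverted in Theorem~\ref{thm:main}.

\section{Conclusions and outlook}

We have identified the index and caloron bundle gerbes for every hermitian bundle on
an oriented circle fibration, and have determined the index gerbe in integral and in
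differential cohomology. On the moduli space $\cM$, we have computed the twisted
$K$-groups completely for primitive classes in every rank, and for all non-zero
classes in rank two.

For $n\ge3$ and a class of divisibility $k>1$, our results give the ranks and show
that torsion can occur only at primes dividing $k$. They do not determine that
torsion. Theorem~\ref{thm:two} suggests looking for it on moduli spaces of lower
genus, along the faces of the alcove.

It would also be interesting to treat the moduli space of Higgs bundles. The proof of
Theorem~\ref{thm:vanishing} does not carry over as it stands, because an element of
$SL(n,\CC)$ with a repeated eigenvalue need not commute with a copy of $SU(2)$.

\end{document}
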